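\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{con}[equation]{Construction}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\setlist[enumerate,1]{label=(\arabic*)}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Stk}{\mathrm{St}_k}
\newcommand{\Modk}{\mathrm{Mod}_k}
\newcommand{\id}{\mathrm{id}}
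\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator*{\colim}{colim}

\title{Categorical Koszul duality via the cone of the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the categorical Koszul duality theorem of Christ, Dyckerhoff and Walde, for
arbitrary dualizable modules over a commutative ring spectrum. The original argument rests on the
associativity of totalization and on a Beck--Chevalley comparison between two totalizations. We use
neither. Instead, we build the Koszul complex by pushouts from cones of identity maps, whose
differential simply moves one entry of a pair to the other position. The theorem then reduces to the
fact that fiber sequences and cofiber sequences agree in a stable $\infty$-category.
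\end{abstract}

\tableofcontents

\section{Introduction}

The Koszul complex of a sequence of elements in a commutative ring is isomorphic to its own dual.
Christ, Dyckerhoff and Walde \cite{CDW23} discovered that this symmetry persists for {\em categorical
complexes}, that is, for diagrams
\[
	\cdots \longrightarrow \A_{i+1} \overset{d}{\longrightarrow} \A_i
	\overset{d}{\longrightarrow} \A_{i-1} \longrightarrow \cdots
\]
of stable $\infty$-categories in which $d^2$ vanishes. The ring is replaced by the $\infty$-category
$\Modk$ of modules over a commutative ring spectrum $k$, and its elements by $k$-modules
$L_1,\dots,L_n$. Totalizing the tensor product of the two-term complexes $L_j\colon \Modk \to \Modk$
produces a categorical complex $\K(L_1,\dots,L_n)$, for which they prove the following in
\cite[\S 4.7]{CDW23}.

\begin{thm*}
For dualizable $k$-modules $L_1,\dots,L_n$, there is a canonical equivalence of categorical complexes
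$\K(L_1,\dots,L_n)^\vee_{n-\bullet} \simeq \K(L_n,\dots,L_1)_\bullet$.
\end{thm*}

The terms of these complexes are not sums of copies of $\Modk$. For $L_j = k$, they are the derived
categories of the higher Auslander algebras of type $\mathbb{A}$, and the theorem recovers derived
equivalences due to Beckert \cite{Bec18}.

In this note, we
\begin{itemize}
	\item express each step in the construction of $\K(L_1,\dots,L_n)$ as a pushout of the cone of
		an identity map,
	\item show that this cone commutes with the dual construction,
	\item and deduce the theorem, with no input beyond the foundations in \cite{HA}.
\end{itemize}
The next two subsections outline the argument and compare it with earlier ones.

\subsection{The classical argument and its categorification}

The Koszul complex is obtained by applying operations $C_L$ repeatedly, and its dual by applying
operations $P_L$. The table lists these together with their models for a complex $A$ of modules and a
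ring element $\lambda$.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}
	& classical & categorified\\ \hline
	1) & $K(\lambda) \otimes A$ & $C_L(\A)$, a colimit\\
	2) & $\operatorname{Hom}(K(\lambda),A)$, shifted by one & $P_L(\A)$, a limit\\
	3) & cone of $\id_A$, with $(u_0,u_1) \mapsto (u_1,0)$ & $E(\A)$, with the same formula\\
	4) & cone of $\lambda$ is a pushout of the cone of $\id_A$ & $C_L(\A)$ is a pushout of $E(\A)$
\end{tabular}
\end{center}
The two operations agree on the complex $\Modk$ concentrated in degree $0$. It is therefore enough to
show $P_L C_M \simeq C_M P_L$, since then
\[
	P_{L_1} \cdots P_{L_n}(\Modk) \simeq C_{L_n} \cdots C_{L_1}(\Modk).
\]
A direct comparison of $P_L C_M$ and $C_M P_L$ is unpleasant, because both differentials involve
iterated cofibers and gluing homotopies. Rows 3) and 4) let us avoid it. For dualizable $L$, the
operation $P_L$ preserves pushouts, so we only have to commute it with $E$. A functor into $E(\A)$
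respects differentials as soon as its second entry is its first entry composed with $d$, and this can
be read off from the formulas.

\subsection{Relations to previous work}

The theorem, the definitions, and the idea of an induction on $n$ are due to \cite{CDW23}, which
contains the only proof for general $L_j$ that we know of. That proof rebrackets the totalization by
an associativity theorem for cubes \cite[\S 4.4]{CDW23}, and converts product into coproduct
totalizations by a Beck--Chevalley theorem \cite[\S\S 4.2--4.3]{CDW23}. Each of these requires a
comparison of differentials, which is left there as a direct computation. Our Lemma
\ref{lem:exchange} is the counterpart of the special case of associativity in which one direction is
an identity map, and a null-homotopy like the one in its proof already occurs in \cite[\S 4.4]{CDW23}.
Our contribution is to show that this special case suffices, and to put it in a form where the
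differentials can be compared in a few lines.

For $L_j = k$, the equivalences between the individual terms were established by Beckert \cite{Bec18}
using derivators, and by Dyckerhoff, Jasso and Lekili \cite{DJL21} using Fukaya categories. Lemma
\ref{lem:laxsum} is a known instance of the agreement of lax limits and lax colimits \cite{CDW26}; we
include its proof. That paper also describes chain maps into and out of categorical mapping cones, and
Lemma \ref{lem:maps} is an elementary statement of this kind. Trading a morphism for its cofiber is
the mechanism behind reflection functors, see \cite{DJW21}. Finally, the formula for the differential
of $P_L$ has an earlier analogue, for differential categories in characteristic $2$, in the tensor
product of $2$-representations of Manion and Rouquier \cite{MR20}.

\section{Basic concepts}

\subsection{Stable \texorpdfstring{$\infty$}{infinity}-categories}

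Fix a commutative ring spectrum $k$, and let $\Stk$ be the $\infty$-category of $\Modk$-modules in
presentable $\infty$-categories. Functors between objects of $\Stk$ are always understood to be
morphisms in $\Stk$. We use the following standard facts \cite{HA}. The $\infty$-category $\Stk$ has
small limits and colimits, and limits are computed on underlying $\infty$-categories. It is closed
symmetric monoidal with unit $\Modk$. We write $\Stk(\X,\Y)$ for the internal hom and put $\X^\vee =
\Stk(\X,\Modk)$.

A $k$-module $L$ defines an endomorphism of the unit, hence a natural endomorphism $x \mapsto Lx$ of
every object of $\Stk$. We suppress the equivalences $F(Lx) \simeq LF(x)$ from the notation. If $L$ is
dualizable, then evaluation and coevaluation make $L^\vee$ left adjoint to $L$, compatibly with all
functors.

We specify an object of $\Stk$ by listing the objects, morphisms and homotopies that make up one of
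its objects. Such a list stands for an iterated pullback of $\infty$-categories of finite diagrams.
Our formulas for functors use only projections, given functors, and finite limits and colimits. They
therefore define morphisms in $\Stk$, naturally in the given data.

\subsection{Categorical complexes}

Let $\Ch(\Stk) \subset \Fun(\mathbb{Z}^{\mathrm{op}},\Stk)$ be the full subcategory of diagrams $\A$
in which every composite $d^2\colon \A_{i} \to \A_{i-2}$ is zero. It is closed under limits and
colimits, so these are computed degreewise. The poset $\mathbb{Z}$ is the free $\infty$-category on a
linear graph. Hence a chain map $f\colon \A \to \B$ consists of functors $f_i$ and equivalences
$f_{i-1} d \simeq d f_i$, subject to no further conditions. For example, every $k$-module $M$ defines
a chain map $M\colon \A \to \A$, naturally in $\A$.

For $m \in \mathbb{Z}$ and $\D \in \Stk$, we write $\Stk(\A_{m-\bullet},\D)$ for the complex with
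$\Stk(\A_{m-i},\D)$ in degree $i$ and differential $f \mapsto f \circ d$. For $\D = \Modk$, it is
denoted by $\A^\vee_{m-\bullet}$.

\subsection{Lax sums}

The {\em lax sum} of a functor $F\colon \X \to \Y$ is
\[
	\Sigma(F) = \X \times_{\Y} \Fun(\Delta^1,\Y)
	= \{ (a,b,\phi) \mid a \in \X,\ b \in \Y,\ \phi\colon Fa \to b \}.
\]
It comes with functors $g(a) = (a,Fa,\id)$ and $h(b) = (0,b,0)$, and with a natural transformation
$\theta\colon hF \to g$ whose entries are $0$ and $\id$. The functor $g$ is fully faithful. Its
essential image consists of the objects for which $\phi$ is invertible.

\begin{lem}\label{lem:laxsum}
For every $\D \in \Stk$, the assignment $f \mapsto (fh,fg,f\theta)$ is an equivalence
\[
	\Stk(\Sigma(F),\D) \simeq \Sigma(F^*)
	= \{ (x,y,\eta) \mid x\colon \Y \to \D,\ y\colon \X \to \D,\ \eta\colon xF \to y \}.
\]
Consequently, $\Sigma\colon \Fun(\Delta^1,\Stk) \to \Stk$ preserves colimits.
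\end{lem}

\begin{proof}
Send $(x,y,\eta)$ to the functor $f(a,b,\phi) = x(b) \amalg_{xF(a)} y(a)$. Then $(fh,fg,f\theta)
\simeq (x,y,\eta)$. The other composite is also the identity, because $(a,b,\phi)$ is naturally the
pushout $h(b) \amalg_{hF(a)} g(a)$, as one sees entrywise. Since $\Sigma$ preserves limits by
construction, we obtain
\[
	\Stk(\Sigma(\colim_j F_j),\D) \simeq \Sigma(\lim_j F_j^*) \simeq \lim_j \Sigma(F_j^*)
	\simeq \lim_j \Stk(\Sigma(F_j),\D). \qedhere
\]
\end{proof}

\section{Totalizations along a module}

\subsection{Product and coproduct totalizations}

\begin{con}\label{con:P}
For a $k$-module $L$ and a complex $\A$, put
\[
	P_L(\A)_i = \{ (x,y,\eta) \mid x \in \A_i,\ y \in \A_{i-1},\ \eta\colon dx \to Ly \}.
\]
Applying $d$ to $Ly \to \cof(\eta)$ gives a morphism $L\,dy \to d\cof(\eta)$ with fiber $d^2x \simeq
0$. Let $\sigma$ be its inverse, and define
\[
	\partial(x,y,\eta) = (\cof(\eta), dy, \sigma).
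\]
Both $\cof(\sigma)$ and $d^2y$ vanish, so $\partial^2 \simeq 0$. This defines an endofunctor $P_L$ of
$\Ch(\Stk)$.
\end{con}

\begin{defi}\label{def:C}
The complex $C_L(\A)$ is defined by the universal property
\begin{equation}\label{eq:C}
	\Stk(C_L(\A)_{m+1-\bullet},\D) \simeq P_L\bigl(\Stk(\A_{m-\bullet},\D)\bigr),
\end{equation}
an equivalence of complexes natural in $\D \in \Stk$. The integer $m$ only affects the indexing.
\end{defi}

Explicitly, a functor $C_L(\A)_i \to \D$ consists of functors $x\colon \A_{i-1} \to \D$ and $y\colon
\A_i \to \D$ and a transformation $\eta\colon xd \to Ly$. Its composite with the differential is
$(\cof(\eta),yd,\sigma)$. The existence of $C_L(\A)$ will be seen in Proposition \ref{prop:pushout}.

\begin{exa}\label{exa:unit}
Let $\K(L)$ be the complex $L\colon \Modk \to \Modk$ in degrees $1$ and $0$. If $\D$ is placed in
degree $0$, then $P_L(\D)$ is the complex $L\colon \D \to \D$ in degrees $1$ and $0$. By \eqref{eq:C},
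it follows that $P_L(\Modk) \simeq \K(L) \simeq C_L(\Modk)$.
\end{exa}

\begin{rem}\label{rem:conventions}
Definition \ref{def:C} is the definition of the coproduct totalization $\tot^{\amalg}(\K(L) \otimes
\A)$ in \cite[\S 4.3]{CDW23}. There, $\cof(\eta)$ is written as $\fib(\eta)[1]$, and $yd$ as $\fib(yd
\to 0)$. We orient $\eta$ as in the directed pushouts of \cite[\S 4.1 and \S 4.7]{CDW23}; one square
in \cite[\S 4.3]{CDW23} displays the opposite orientation. All arguments below apply to that
convention as well, after reversing the morphisms inside each category and exchanging finite limits
and colimits of objects.
\end{rem}

\begin{lem}\label{lem:P}
Let $L$ and $M$ be $k$-modules.
\begin{enumerate}
	\item The functor $P_L$ sends the chain map $M\colon \A \to \A$ to $M\colon P_L(\A) \to P_L(\A)$.
	\item If $L$ is dualizable, then $P_L$ preserves colimits.
\end{enumerate}
\end{lem}

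\begin{proof}
(1) The functor $\Stk(\X,-)$ respects pullbacks, arrow categories, cofibers of morphisms, and the
action of $L$. Thus $\Stk(\X,P_L(\A)) \simeq P_L(\Stk(\X,\A))$ as complexes, naturally in $\X$. Apply
this to the endomorphism $M$ of $\X = \Modk$.

(2) Transposing $\eta$ gives $P_L(\A)_i \simeq \Sigma(L^\vee d\colon \A_i \to \A_{i-1})$, naturally in
$\A$. Colimits of complexes are degreewise, so Lemma \ref{lem:laxsum} applies.
\end{proof}

\subsection{The cone of the identity}

\begin{con}
For a complex $\A$, let $E(\A)$ be the complex with
\[
	E(\A)_i = \Sigma(d\colon \A_i \to \A_{i-1})
	\qquad\text{and}\qquad
	\delta(u_0,u_1,\phi) = (u_1,0,0).
\]
\end{con}

\begin{lem}\label{lem:maps}
Let $\B$ be a complex, and let $f_i\colon \B_i \to E(\A)_i$ be functors with first entries $a_i\colon
\B_i \to \A_i$ and second entries $b_i\colon \B_i \to \A_{i-1}$. Any family of equivalences $a_{i-1} d
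\simeq b_i$ makes $f$ a chain map.
\end{lem}

\begin{proof}
We have $b_{i-1} d \simeq a_{i-2} d^2 \simeq 0$. So both $f_{i-1} d$ and $\delta f_i$ take values in
the full subcategory of $E(\A)_{i-1}$ where the second entry vanishes. The first entry identifies this
subcategory with $\A_{i-1}$, and the two functors with $a_{i-1} d$ and $b_i$.
\end{proof}

For a $k$-module $M$ and a chain map $f\colon \A \to \B$, let $M_*f$ be the pushout
\[
\begin{tikzcd}
	\A \ar[r,"f"] \ar[d,"M"'] & \B \ar[d]\\
	\A \ar[r] & M_*f
\end{tikzcd}
\]
in $\Ch(\Stk)$. Since $M$ acts naturally on all complexes, $M_*f$ is a functor of the arrow $f \in
\Fun(\Delta^1,\Ch(\Stk))$.

\begin{prop}\label{prop:pushout}
There is a chain map $\iota_\A\colon \A \to E(\A)$, given in each degree by $x \mapsto (x,dx,\id)$,
such that $C_M(\A) \simeq M_*\iota_\A$ for every $k$-module $M$.
\end{prop}

\begin{proof}
First let $M = k$. By Lemma \ref{lem:laxsum}, $C_k(\A)$ exists and $C_k(\A)_i \simeq E(\A)_i$. As
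functors out of $C_k(\A)_i$, the first and second entries correspond to the triples
\[
	a_i = (0,\id_{\A_i},0) \qquad\text{and}\qquad b_i = (\id_{\A_{i-1}},d,\id_d).
\]
The formula for $\partial$ gives $\partial a_{i-1} \simeq b_i$. Lemma \ref{lem:maps} now shows that
$C_k(\A) \simeq E(\A)$ as complexes.

For general $M$ and any complex $\B$, Construction \ref{con:P} exhibits $P_M(\B)$ as the pullback of
the chain maps
\[
	P_k(\B) \xrightarrow{\ (x,y,\eta) \mapsto y\ } \B_{\bullet-1}
	\xleftarrow{\ M\ } \B_{\bullet-1}.
\]
Take $\B = \Stk(\A_{m-\bullet},\D)$. As $\D$ varies, the left map is corepresented by a chain map
$\iota_\A\colon \A \to C_k(\A) \simeq E(\A)$, which in each degree is the functor $g$ of Lemma
\ref{lem:laxsum}. The pullback is then corepresented by $M_*\iota_\A$.
\end{proof}

\subsection{Exchanging the two totalizations}

The next lemma is the heart of the proof. It holds for every $k$-module $L$.

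\begin{lem}\label{lem:exchange}
The chain maps $P_L(\iota_\A)\colon P_L(\A) \to P_L(E(\A))$ and $\iota_{P_L(\A)}\colon P_L(\A) \to
E(P_L(\A))$ are canonically equivalent as objects of $\Fun(\Delta^1,\Ch(\Stk))$.
\end{lem}

\begin{proof}
Let $\T_i$ be the $\infty$-category whose objects consist of $x \in \A_i$, $y,w \in \A_{i-1}$, $z \in
\A_{i-2}$, a morphism $\phi\colon dy \to z$, and commutative diagrams
\[
\begin{tikzcd}
	dx \ar[r,"\alpha"] \ar[d] & Ly \ar[d,"\pi"]\\
	0 \ar[r] & w
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
	L\,dy \ar[d,"d\pi"'] \ar[dr,"L\phi"] & \\
	dw \ar[r,"\beta"'] & Lz
\end{tikzcd}
\]
in $\A_{i-1}$ and $\A_{i-2}$. The square need not be biCartesian. It can be encoded either by $\pi$
and a morphism $dx \to \fib(\pi)$, or by $\alpha$ and a morphism $\cof(\alpha) \to w$. These two
descriptions will give the two complexes.

\smallskip\noindent{\em The terms of $P_L(E(\A))$.}
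An object in degree $i$ is a triple $(u,v,\eta)$, where
\[
	u = (x,t,\psi\colon dx \to t), \qquad v = (y,z,\phi\colon dy \to z), \qquad
	\eta\colon (t,0,0) \to Lv.
\]
The morphism $\eta$ consists of $\epsilon\colon t \to Ly$ and a null-homotopy of $L\phi \circ
d\epsilon$. Replace $\epsilon$ by its cofiber $\pi\colon Ly \to w$. As $dw \simeq \cof(d\epsilon)$,
the null-homotopy is the same as the triangle. As $t \simeq \fib(\pi)$, the morphism $\psi$ is the
same as the square, with $\alpha = \epsilon\psi$. Thus $P_L(E(\A))_i \simeq \T_i$.

\smallskip\noindent{\em The terms of $E(P_L(\A))$.}
An object in degree $i$ is a triple $(a,b,\gamma)$, where
\[
	a = (x,y,\alpha\colon dx \to Ly), \qquad b = (w,z,\beta\colon dw \to Lz), \qquad
	\gamma\colon (\cof(\alpha),dy,\sigma) \to b.
\]
The morphism $\gamma$ consists of $\gamma_0\colon \cof(\alpha) \to w$, of $\phi\colon dy \to z$, and
of a homotopy $\beta \circ d\gamma_0 \simeq L\phi \circ \sigma$. The morphism $\gamma_0$ is the same
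as the square. Precomposing the homotopy with the equivalence $\sigma^{-1}\colon L\,dy \to
d\cof(\alpha)$ turns it into the triangle. Thus $E(P_L(\A))_i \simeq \T_i$.

\smallskip\noindent{\em The differentials.}
We have obtained equivalences $\Phi_i\colon P_L(E(\A))_i \to E(P_L(\A))_i$ with entries
\[
	a(u,v,\eta) = (x,y,\epsilon\psi) \qquad\text{and}\qquad b(u,v,\eta) = (w,z,\beta).
\]
Cofibers in $E(\A)_{i-1}$ are formed entrywise, so
\[
	\partial(u,v,\eta) = (\cof(\eta),\delta v,\sigma) = \bigl((w,Lz,\beta),\,(z,0,0),\,\id\bigr).
\]
Applying $a$ to this gives $(w,z,\beta)$. Hence $a\partial \simeq b$, and $\Phi$ is an equivalence of
complexes by Lemma \ref{lem:maps}.

\smallskip\noindent{\em The subcomplexes.}
Both $P_L(\iota_\A)$ and $\iota_{P_L(\A)}$ are degreewise fully faithful. The essential image of the
first is cut out by the invertibility of $\psi$ and $\phi$, that of the second by the invertibility of
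$\gamma_0$ and $\phi$. Now $\psi$ is invertible if and only if the square is Cartesian, and $\gamma_0$
is invertible if and only if it is coCartesian. By stability, these conditions agree. So $\Phi$
restricts to an equivalence between the two images, which proves the lemma.
\end{proof}

\begin{prop}\label{prop:commute}
Let $L$ and $M$ be $k$-modules, with $L$ dualizable. For every complex $\A$, there is a canonical
equivalence $P_L(C_M(\A)) \simeq C_M(P_L(\A))$.
\end{prop}

\begin{proof}
We have
\[
	P_L(C_M(\A)) \simeq P_L(M_*\iota_\A) \simeq M_*P_L(\iota_\A) \simeq M_*\iota_{P_L(\A)}
	\simeq C_M(P_L(\A)).
\]
The outer equivalences are Proposition \ref{prop:pushout}, the second is Lemma \ref{lem:P}, and the
third is Lemma \ref{lem:exchange}.
\end{proof}

\section{Koszul complexes and their duals}

\subsection{Categorical Koszul complexes}

In \cite{CDW23}, the complex $\K(L_1,\dots,L_n)$ is defined from the cube $\K(L_1) \otimes \cdots
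\otimes \K(L_n)$ by repeatedly forming the coproduct totalization of the last two coordinates. By
\eqref{eq:C} and the tensor-hom adjunction, $C_L(\X \otimes \A) \simeq \X \otimes C_L(\A)$ naturally
in $\X \in \Stk$. In view of Remark \ref{rem:conventions}, each step therefore replaces the last two
tensor factors $\K(L_j) \otimes \A$ by $C_{L_j}(\A)$. With Example \ref{exa:unit}, the definition reads
\begin{equation}\label{eq:koszul}
	\K(L_1,\dots,L_n) = C_{L_1} C_{L_2} \cdots C_{L_n}(\Modk).
\end{equation}
No rebracketing is involved here. For $n = 0$, we interpret this as $\Modk$ in degree $0$.

\subsection{The duality theorem}

\begin{thm}[Categorical Koszul duality]\label{thm:main}
Let $k$ be a commutative ring spectrum and let $L_1,\dots,L_n$ be dualizable $k$-modules. There is a
canonical equivalence of categorical complexes
\[
	\K(L_1,\dots,L_n)^\vee_{n-\bullet} \simeq \K(L_n,\dots,L_1)_\bullet.
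\]
\end{thm}

\begin{proof}
We use induction on $n$. The case $n = 0$ is the equivalence $\Modk^\vee \simeq \Modk$. For $n \ge 1$,
we have
\begin{align}
	\K(L_1,\dots,L_n)^\vee_{n-\bullet}
	&\simeq P_{L_1}\bigl(\K(L_2,\dots,L_n)^\vee_{n-1-\bullet}\bigr) \label{eq:1}\\
	&\simeq P_{L_1} C_{L_n} \cdots C_{L_2}(\Modk) \label{eq:2}\\
	&\simeq C_{L_n} \cdots C_{L_2} P_{L_1}(\Modk) \label{eq:3}\\
	&\simeq \K(L_n,\dots,L_1), \label{eq:4}
\end{align}
for the following reasons:
\begin{itemize}
	\item \eqref{eq:1} is the universal property \eqref{eq:C} for $\D = \Modk$.
	\item \eqref{eq:2} is the inductive assumption, combined with \eqref{eq:koszul}.
	\item \eqref{eq:3} is Proposition \ref{prop:commute}, applied $n-1$ times.
	\item \eqref{eq:4} is Example \ref{exa:unit}, combined with \eqref{eq:koszul}.
\end{itemize}
None of these equivalences depends on a choice.
\end{proof}

\begin{rem}
Dualizability enters only through Lemma \ref{lem:P}(2), which is applied to $L_1,\dots,L_{n-1}$.
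Theorem \ref{thm:main} thus remains true when $L_n$ is an arbitrary $k$-module.
\end{rem}

\begin{thebibliography}{CDW26}

\bibitem[Bec18]{Bec18}
F.~Beckert, {\em The bivariant parasimplicial $S_\bullet$-construction}, Ph.D. thesis, Bergische
Universit\"at Wuppertal, 2018.

\bibitem[CDW23]{CDW23}
M.~Christ, T.~Dyckerhoff, and T.~Walde, {\em Complexes of stable $\infty$-categories},
arXiv:2301.02606.

\bibitem[CDW26]{CDW26}
M.~Christ, T.~Dyckerhoff, and T.~Walde, {\em Lax additivity}, Doc. Math. 31 (2026), 787--853.

\bibitem[DJL21]{DJL21}
T.~Dyckerhoff, G.~Jasso, and Y.~Lekili, {\em The symplectic geometry of higher Auslander algebras:
symmetric products of disks}, Forum Math. Sigma 9 (2021), arXiv:1911.11719.

\bibitem[DJW21]{DJW21}
T.~Dyckerhoff, G.~Jasso, and T.~Walde, {\em Generalised BGP reflection functors via the Grothendieck
construction}, Int. Math. Res. Not. (2021).

\bibitem[Lur17]{HA}
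J.~Lurie, {\em Higher Algebra}, 2017.

\bibitem[MR20]{MR20}
A.~Manion and R.~Rouquier, {\em Higher representations and cornered Heegaard Floer homology},
arXiv:2009.09627.

\end{thebibliography}

\end{document}
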